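\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\CI}{\mathcal I}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Optimal logarithmic-Sobolev inequalities for Beta densities]{Wright--Fisher--type equations for opinion formation and the optimal weighted logarithmic-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We characterize, for all values of the parameters, the best constant and the cases of equality in the weighted logarithmic-Sobolev inequality for Beta densities. In the non-symmetric case the constant is given by the unique solution of a nonlinear eigenvalue problem. We locate it explicitly up to an additive error smaller than one, compute it in two limiting regimes, and deduce the optimal entropy decay for a Fokker--Planck equation of opinion formation.
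\end{abstract}

\section{Introduction}

The Fokker--Planck equation
\begin{equation}\label{FP}
\partial_t v=\frac\lambda2\,\partial_y^2\big((1-y^2)v\big)+\partial_y\big((y-m)v\big),\qquad y\in\CI=(-1,1),
\end{equation}
was derived in \cite{Tos} from a kinetic model of opinion formation. The parameter $m\in\CI$ is the mean opinion at equilibrium, and $\lambda>0$ measures the strength of self-thinking against compromise. With no-flux boundary conditions, the equilibrium is the Beta probability density
\[
v_{m,\lambda}(y)=C_{m,\lambda}(1-y)^{-1+\frac{1-m}\lambda}(1+y)^{-1+\frac{1+m}\lambda}.
\]
The adjoint of \eqref{FP} is the Wright--Fisher, or Jacobi, equation \cite{EM}.

For a probability density $\varphi$ on $\CI$, the relative entropy and its production along \eqref{FP} are
\[
H(\varphi,v_{m,\lambda})=\int_\CI\varphi\log\frac{\varphi}{v_{m,\lambda}}\,dy,\qquad
\tilde I(\varphi,v_{m,\lambda})=\frac\lambda2\int_\CI(1-y^2)\Big(\partial_y\log\frac{\varphi}{v_{m,\lambda}}\Big)^2\varphi\,dy .
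\]
The decay of the entropy is therefore governed by the smallest constant $K=K^*_{m,\lambda}$ such that, for all $\varphi$,
\begin{equation}\label{LS}
H(\varphi,v_{m,\lambda})\le K\,\tilde I(\varphi,v_{m,\lambda}).
\end{equation}
Furioli, Pulvirenti, Terraneo and Toscani \cite{FPTT} used the Bakry--Emery criterion to prove
\begin{equation}\label{old}
\frac1{K^*_{m,\lambda}}\ge1-\frac\lambda2+\sqrt{\Big(1-\frac\lambda2\Big)^2-m^2}\qquad\text{if }\ \lambda<2,\quad 1-\frac\lambda2\ge|m| .
\end{equation}
For the remaining parameters, Auricchio and Toscani \cite{AT} recently obtained exponential convergence in the weaker Cram\'er distance.

More is known from the literature on Jacobi semigroups. For $m=0$ the best constant is $1/2$, by Mueller and Weissler \cite{MW}. For $m\ne0$, curvature methods give estimates in the range of \eqref{old}; see Saloff-Coste \cite{SC}, Bakry \cite{Ba}, Fontenas \cite{Fo} and the account in \cite[Section 3.2]{MP}. Stannat \cite{St} proved \eqref{LS} for all parameters with a constant of order $(1-|m|)^{-1}$, and Miclo \cite{Mi1} studied the dependence on the parameters further. By the general theory of Rothaus \cite{Ro}, a best constant larger than $1/2$ is the largest of the values $K$ for which an Euler--Lagrange equation has a non-constant normalized solution. Miclo \cite{Mi2} showed that in one dimension it suffices to consider monotone functions. To our knowledge, neither the best constant nor the extremal functions have been identified for $m\neq0$.

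In this paper we prove that, for every $\lambda>0$ and $m\ne0$, the normalized Euler--Lagrange problem has \emph{exactly one} non-constant solution with $K\ge1/2$. This solution gives $K^*_{m,\lambda}$ and all cases of equality. Its properties also yield explicit estimates. We add $\lambda$ to the right-hand side of \eqref{old}, and we show that for all parameters
\begin{equation}\label{Sigma}
0\le K^*_{m,\lambda}-\frac14\log(1+\Sigma)\le1,\qquad\text{where}\quad \Sigma=\frac{\lambda(\lambda+2)}{(\lambda+1)^2}\,\frac{m^2}{1-m^2}.
\end{equation}

The paper is organized as follows. Section \ref{sol} treats the existence and the shape of solutions of the Euler--Lagrange equation. The main results and their consequence for \eqref{FP} are in Section \ref{main}. In Section \ref{lim} we compute the best constant as $\lambda\to\infty$ and as $|m|\to1$. Section \ref{concl} records what remains open.

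\section{Existence and properties of extremal functions}\label{sol}

By the symmetry $y\to-y$ we assume $m\ge0$ in all proofs. We set $x=(1-y)/2$ and
\[
a=\frac{1-m}\lambda\le b=\frac{1+m}\lambda,\qquad n=a+b=\frac2\lambda,\qquad p=\frac an,\qquad q=\frac bn,
\]
\[
\sigma(x)=x(1-x),\qquad \beta(x)=a+1-(n+2)x .
\]
Let $\mu$ denote both the density $x^{a-1}(1-x)^{b-1}/B(a,b)$ and the corresponding measure on $[0,1]$. Its mean is $p$ and its variance is $pq/(n+1)$. Unless otherwise indicated, norms, variances and entropies refer to $\mu$, and $\|\cdot\|$ is the $L^2$-norm. Put
\[
Lf=\frac{(\sigma\mu f')'}\mu=\sigma f''+(a-nx)f',\qquad \CE(f)=\int\sigma f'^2\,d\mu,\qquad \Ent(f^2)=\int f^2\log\frac{f^2}{\|f\|^2}\,d\mu .
\]
The domain of $\CE$ consists of the locally absolutely continuous $f\in L^2(\mu)$ with $\CE(f)<\infty$. The classical Poincar\'e inequality $n\Var f\le\CE(f)$ holds, with equality for affine functions.

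If $\varphi=f^2v_{m,\lambda}$, then $H=\Ent(f^2)$ and $\tilde I=2\lambda\CE(f)$, understood as $+\infty$ outside the domain of $\CE$. Hence \eqref{LS} states that
\[
J_\kappa(f):=\frac{2\CE(f)-\kappa\Ent(f^2)}{\|f\|^2}\ge0,\qquad \kappa=\frac1{\lambda K}=\frac n{2K}.
\]
We write $K^*=K^*_{m,\lambda}$ and $\kappa^*=n/(2K^*)$. By a \emph{solution} we mean a positive $f\in C^\infty([0,1])$ such that
\begin{equation}\label{EL}
Lf+\kappa f\log f=0 .
\end{equation}
The first lemma follows the variational scheme of \cite{Ro}. We include a proof because $L$ degenerates at the boundary.

\begin{lem}\label{exist}
\emph{(i)} For every $\kappa>0$, $J_\kappa$ has a nonnegative minimizer, and every such minimizer is a multiple of a solution.

\emph{(ii)} We have $0<\kappa^*\le n$, and $\kappa^*<n$ if $m>0$. If $\kappa^*<n$, then $J_{\kappa^*}$ vanishes at a non-constant nonnegative function.

\emph{(iii)} If $V\in C([0,1])$, then $\CE(F)-\int VF^2d\mu$ has a positive minimizer $F\in C^1([0,1])$ on $\{\|F\|=1\}$.
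\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|f(x)-f(x')|^2\le\CE(f)\,\Big|\int_{x'}^x\frac{dt}{\sigma\mu}\Big| .
\end{equation}
For $x'=1/2$, the square root of the last factor belongs to $L^s(\mu)$ for some $s\in(2,3]$. By the Arzel\`a--Ascoli and dominated convergence theorems, sets on which $\|f\|^2+\CE(f)$ is bounded are relatively compact in $L^s(\mu)$. Moreover $\|f-\int f\,d\mu\|_s^2\le C\CE(f)$. For $f\ge0$ we deduce
\begin{align*}
\Ent(f^2)&\le C\log(2+\CE(f))&&\text{if }\|f\|=1,\\
\Ent(f^2)&\le 2\Var f+C\CE(f)^{s/2}&&\text{if }\textstyle\int f\,d\mu=1 .
\end{align*}
The first bound follows from Jensen's inequality, and the second from $t^2\log t^2-t^2+1\le2(t-1)^2+C|t-1|^s$. Nonnegative minimizers in (i) and (iii) now exist by the direct method.

On nonnegative functions of norm one, the ratio $\Ent(f^2)/\CE(f)$ is bounded. It tends to $0$ as $\CE(f)\to\infty$, and its upper limit as $\CE(f)\to0$ is at most $2/n$. Thus $\kappa^*>0$, and the supremum $2/\kappa^*$ is attained if it exceeds $2/n$. For $f=1+\eps(x-p)$,
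\[
\|f\|^2J_\kappa(f)=2(n-\kappa)\eps^2\Var x-\frac23\kappa\eps^3\int(x-p)^3d\mu+O(\eps^4).
\]
The third moment is positive when $a<b$, and (ii) follows.

It remains to prove regularity. After multiplication by a constant in case (i), a minimizer satisfies $\int\sigma F'\phi'\,d\mu=\int G\phi\,d\mu$ for smooth $\phi$. Here $G=\kappa F\log F$ in case (i), and $G=(V+c)F$ in case (iii). Therefore $\sigma\mu F'=-\int_0^xG\,d\mu=\int_x^1G\,d\mu$. In particular
\begin{equation}\label{Volt}
F'(x)=-(1-x)^{-b}\int_0^1t^{a-1}(1-tx)^{b-1}G(tx)\,dt,
\end{equation}
and a symmetric formula holds at $x=1$. By \eqref{CS}, $F=O(x^{-a/2})$ near $0$. If $F=O(x^{-\gamma})$ with $0<\gamma<a$, then \eqref{Volt} gives $F'=O(x^{-\gamma-\eps})$ for every $\eps>0$. After finitely many steps $F$ is bounded near $0$, and likewise near $1$. Hence $F\in C^1([0,1])$.

If $F(x_0)=0$, then $\sigma\mu F'$ vanishes at $x_0$. Let $M(x)$ be the maximum of $F$ between $x_0$ and $x$. Near $x_0$ we get $|F'|\le CM\log(1/M)$, so $M=0$ there by Osgood's lemma. The zero set of $F$ is thus open and closed, and $F>0$. In case (i), smoothness follows from \eqref{Volt} by induction.
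\end{proof}

\begin{lem}\label{comp}
Let $F_1,F_2\in C^1([0,1])$ be positive and satisfy $LF_i+V_iF_i=0$ in $(0,1)$, with $V_i\in C([0,1])$. If $V_2-V_1$ is nondecreasing, then $(F_2/F_1)'\ge0$. If it is also non-constant, then $(F_2/F_1)'>0$ on $[0,1]$.
\end{lem}

\begin{proof}
The function $W=\sigma\mu(F_2'F_1-F_1'F_2)$ vanishes at both endpoints, and $W'=(V_1-V_2)F_1F_2\mu$. Either $V_1=V_2$, or $V_1-V_2$ decreases from a positive to a negative value. In the second case $W>0$ in $(0,1)$, and $W/(\sigma\mu)$ has positive limits at $0$ and $1$.
\end{proof}

For a solution $f$ we write
\[
\ell=\log f,\qquad g=\ell',\qquad \chi=2\sigma g'+\sigma'g .
\]
Dividing \eqref{EL} by $f$ and differentiating, we find
\begin{equation}\label{G}
\sigma g''+\beta g'+(\sigma g^2)'=(n-\kappa)g .
\end{equation}
We also use a power substitution, as is customary in rigidity theorems on the sphere \cite{DEKL}. For $\tau>0$ let $z=f^{2/(\tau+2)}$ and $\eta=z'/z$. Then $Lz/z+\frac\tau2\sigma\eta^2+\kappa\log z=0$, and differentiation gives
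\begin{equation}\label{Z}
\sigma z'''+\big(\beta+(\tau-1)\sigma\eta\big)z''=z'\Big[n-\kappa+\frac{(n-\tau)\sigma'-(b-a)}2\,\eta+\tau\sigma\eta^2\Big].
\end{equation}

\begin{lem}\label{shape}
Let $f$ be a non-constant solution with $0<\kappa\le n$. Then $a<b$, $f'>0$ on $[0,1]$, $f(0)<1$, and $f$ is convex. Moreover, there is $\bar x\in(0,1)$ such that $\chi>0$ on $[0,\bar x)$ and $\chi<0$ on $(\bar x,1]$.
\end{lem}

\begin{proof}
Take $\tau=n$ in \eqref{Z}, multiply by $\sigma z^{n-1}\min(z',0)$ and integrate against $\mu$. Since $(\sigma^2\mu)'=\beta\sigma\mu$, we obtain
\[
-\int_{\{z'<0\}}\sigma^2z^{n-1}z''^2d\mu=\int_{\{z'<0\}}\sigma z^{n-1}z'^2\Big[n-\kappa-\frac{b-a}2\eta+n\sigma\eta^2\Big]d\mu .
\]
The bracket is positive at interior points where $z'<0$. Hence $f'\ge0$. If $a=b$, the same applies to $f(1-x)$, and $f$ would be constant. Lemma \ref{comp} with $F_1=1$ gives $f'>0$ on $[0,1]$. Then \eqref{EL} at $x=0$ gives $f(0)<1$.

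Differentiating \eqref{EL} yields
\begin{equation}\label{P}
(\sigma^2\mu f'')'=\sigma\mu f'\,(n-\kappa-\kappa\ell).
\end{equation}
The last factor is decreasing and $\sigma^2\mu f''$ vanishes at both endpoints. So $f''\ge0$.

Finally, by \eqref{G} the function $Q=\sqrt\sigma f^2\mu\,\chi$ satisfies
\[
Q'=\sqrt\sigma f^2\mu\,g\,\Big[\frac{a-1/2}x+\frac{b-1/2}{1-x}-2\kappa\Big].
\]
The product of $\sigma$ and the bracket is a strictly convex quadratic. Thus $Q$ strictly increases, then strictly decreases, then strictly increases, some of these phases being possibly absent. Since $\chi(0)=g(0)>0$ and $\chi(1)=-g(1)<0$, the function $Q$ is positive near $0$ and negative near $1$. It therefore has exactly one zero in $(0,1)$.
\end{proof}

\section{Optimal weighted logarithmic-Sobolev inequalities and large time behavior}\label{main}

Our main result identifies the best constant in the whole range of the parameters.

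\begin{thm}\label{T1}
Let $\lambda>0$ and $m\in\CI$. Consider the problem of finding $K\ge1/2$ and a non-constant positive $f\in C^\infty([-1,1])$ such that
\begin{equation}\label{BVP}
\frac\lambda2(1-y^2)f''-(y-m)f'+\frac1{2K}f\log f=0,\qquad\int_\CI f^2v_{m,\lambda}\,dy=1 .
\end{equation}
\emph{(i)} If $m\ne0$, this problem has exactly one solution $(K,f)$, and $K^*_{m,\lambda}=K>1/2$. The function $f$ is convex and strictly monotone. Among densities with $\tilde I<\infty$, equality holds in \eqref{LS} with this constant only for $v_{m,\lambda}$ and $f^2v_{m,\lambda}$.

\emph{(ii)} If $m=0$, the problem has no solution, $K^*_{0,\lambda}=1/2$, and equality holds only for $v_{0,\lambda}$.
\end{thm}

\begin{rem}
The value $1/2$ in (ii) is that of \cite{MW}; the new part is (i). By \eqref{Volt}, $f$ is determined by $K$ and its value at one endpoint. So \eqref{BVP} is a shooting problem in two real unknowns, and Theorem \ref{T1} says that it has no spurious root.
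\end{rem}

The next result gives explicit bounds.

\begin{thm}\label{T2}
Let $\lambda>0$ and $m\in\CI$, and let $\Sigma$ be as in \eqref{Sigma}.

\emph{(i)} Inequality \eqref{LS} holds for every $K>0$ such that $2K-1\ge m^2K^2(1+\lambda K)$. In particular, if $1-\lambda/2\ge|m|$, then
\begin{equation}\label{new}
\frac1{K^*_{m,\lambda}}\ge1+\frac\lambda2+\sqrt{\Big(1-\frac\lambda2\Big)^2-m^2}.
\end{equation}

\emph{(ii)} Uniformly in $\lambda$,
\[
K^*_{m,\lambda}\le\frac12+\frac14\log\frac1{1-m^2}.
\]

\emph{(iii)} For all parameters,
\[
\frac14\log(1+\Sigma)\le K^*_{m,\lambda}\le1+\frac14\log\Big(1+\frac\Sigma3\Big).
\]
\end{thm}

Both \eqref{new} and (ii) are equalities for $m=0$. Before the proofs, we record the consequence for \eqref{FP}.

\begin{thm}\label{T3}
Let $\lambda>0$ and $m\in\CI$. Let $v(t)$ be the no-flux solution of \eqref{FP} starting from a probability density $v_0$ of finite relative entropy. Then
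\begin{gather*}
H(v(t),v_{m,\lambda})\le e^{-t/K^*_{m,\lambda}}H(v_0,v_{m,\lambda}),\\
\|v(t)-v_{m,\lambda}\|_{L^1}\le e^{-t/(2K^*_{m,\lambda})}\sqrt{2H(v_0,v_{m,\lambda})} .
\end{gather*}
The first estimate fails, for some $v_0$ and $t$, with any smaller constant.
\end{thm}

\begin{proof}
The ratio $v(t)/v_{m,\lambda}$ evolves by the symmetric Markov semigroup generated by $\frac\lambda2L$; see \cite{EM,FPTT}. For such a semigroup, \eqref{LS} with constant $K$ is equivalent to the entropy decay with factor $e^{-t/K}$ for all data \cite[Theorem 5.2.1]{BGL}. The second estimate follows from the Csisz\'ar--Kullback--Pinsker inequality.
\end{proof}

We turn to Theorem \ref{T1}. For a solution $f$, let $\nu=f^2\mu/\|f\|^2$. Integration by parts gives, for positive $h\in C^1([0,1])$,
\begin{equation}\label{gs}
J_\kappa(f)=\kappa\log\|f\|^2,\qquad J_\kappa(fh)-J_\kappa(f)=\frac{2\int\sigma h'^2d\nu-\kappa\Ent_\nu(h^2)}{\int h^2d\nu}.
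\end{equation}
We call $f$ \emph{stable} if
\[
\int\sigma\zeta'^2d\nu\ge\kappa\Var_\nu\zeta\qquad\text{for all }\zeta\in C^2([0,1])\text{ with }\zeta'>0 .
\]
By \eqref{gs}, $f$ is stable as soon as, for each such $\zeta$, we have $J_\kappa(f(1-\eps\zeta))\ge J_\kappa(f)$ for small $\eps>0$. The key fact is that a stable solution dominates every other one.

\begin{lem}\label{max}
Let $f$ and $\tilde f$ be non-constant solutions with the same $\kappa\le n$, and let $\tilde g=\tilde f'/\tilde f$. If $f$ is stable, then $\tilde g\le g$.
\end{lem}

\begin{proof}
By Lemma \ref{shape}, $g$ and $\tilde g$ are positive on $[0,1]$. Define
\[
L_f\zeta=L\zeta+2\sigma g\zeta',\qquad \CN\psi=\sigma\psi''+\Big(\beta+2\sigma g+2\sigma\frac{g'}g\Big)\psi'+\chi\psi .
\]
The operator $L_f$ is symmetric in $L^2(\nu)$. Equations \eqref{G} and \eqref{EL} give, respectively,
\begin{equation}\label{N}
(L_f\zeta+\kappa\zeta)'=g\,\CN\psi\quad\text{if }\zeta'=g\psi,\qquad\qquad \CN(1/f)=\kappa\ell/f .
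\end{equation}
Write $\tilde g=g(1+E)$. Subtracting the equations \eqref{G} for $\tilde g$ and $g$, we get $\CN E+\chi E^2+2\sigma gEE'=0$. In terms of $Z=E/(1+E)=1-g/\tilde g<1$ and $Y=fZ$, this reads
\begin{equation}\label{NZ}
\CN Z=-\frac{2\sigma Z'(Z'+gZ)}{1-Z}=-\frac{2\sigma Z'Y'}{f\,(1-Z)} .
\end{equation}
The right-hand side can be absorbed in the first order term. Using \eqref{N} for the second equation, we find $c_1,c_2\in C^\infty([0,1])$ such that
\begin{equation}\label{lin}
\sigma Z''+(\beta+\sigma c_1)Z'+\chi Z=0,\qquad \sigma Y''+(\beta+\sigma c_2)Y'+\kappa\ell\,Y=0 .
\end{equation}

Suppose that $Z$ has a positive maximum, attained at $x_1$. Since $\beta(1)<0$ and $\chi(1)<0$, \eqref{lin} excludes $x_1=1$. If $x_1>0$, then $Z'(x_1)=0$ and $Z''(x_1)\le0$, so $\chi(x_1)\ge0$ and $Y'(x_1)=f'(x_1)Z(x_1)>0$. If $x_1=0$, then $(a+1)Y'(0)=-\kappa\ell(0)Y(0)>0$. In both cases $x_1\le\bar x$ and $Y'(x_1)>0$.

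Let $x_2$ be the first zero of $Y'$ in $(x_1,1)$, or $x_2=1$ if there is none. Then $Z>0$ on $[x_1,x_2]$. If $x_2<1$, then $Z'(x_2)=-g(x_2)Z(x_2)<0$. In that case also $Y''(x_2)\le0$, so $\ell(x_2)\ge0$ by \eqref{lin}.

Put $\rho=\exp\int_0^xc_1$ and $\Theta=\sigma^2\mu\rho Z'$. Then
\[
\Theta(x_1)=0,\qquad\Theta(x_2)\le0,\qquad\Theta'=-\sigma\mu\rho\,\chi Z .
\]
On $[x_1,x_2]$, the function $\Theta$ is strictly decreasing to the left of $\bar x$ and strictly increasing to the right. Hence $Z'<0<Y'$ on $(x_1,x_2)$, and $\CN Z>0$ there by \eqref{NZ}.

Now define
\[
\psi=Z(x_1)\ \text{ on }[0,x_1],\qquad\psi=Z\ \text{ on }[x_1,x_2],\qquad\psi=Y(x_2)/f\ \text{ on }[x_2,1].
\]
This function is positive, $C^1$ and piecewise smooth. On the first interval $\CN\psi=\chi\psi\ge0$, and on the last one $\CN\psi=\kappa\ell\psi\ge0$. Let $\zeta'=g\psi$. By \eqref{N}, $L_f\zeta+\kappa\zeta$ is nondecreasing and non-constant. Since $\zeta$ is strictly increasing,
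\[
0<\Cov_\nu(\zeta,L_f\zeta+\kappa\zeta)=\kappa\Var_\nu\zeta-\int\sigma\zeta'^2d\nu .
\]
This contradicts stability. So $Z\le0$.
\end{proof}

\begin{lem}\label{stable}
A non-constant solution $f$ with $\kappa\le n$ and $\|f\|\le1$ is stable.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of positive Lipschitz functions $F$ with $0\le F'/F\le g$ almost everywhere. Its elements of norm one form a compact subset of $C([0,1])$. So $J_\kappa$ has a minimizer $F$ on $\mathcal C$, with $\|F\|=1$.

Let $\hat F$ be given by Lemma \ref{exist}(iii) for $V=\kappa\log F$. Lemma \ref{comp}, applied to the pairs $(1,\hat F)$ and $(\hat F,f)$, shows that $\hat F\in\mathcal C$. By the minimality of $\hat F$,
\[
J_\kappa(\hat F)+\kappa\int\hat F^2\log\frac{\hat F^2}{F^2}\,d\mu=2\CE(\hat F)-\kappa\int\hat F^2\log F^2\,d\mu\le J_\kappa(F).
\]
The integral on the left is a relative entropy, and $J_\kappa(\hat F)\ge J_\kappa(F)$. Hence $\hat F=F$. A multiple of $F$ therefore satisfies \eqref{EL}, and it is smooth by \eqref{Volt}.

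Suppose that $F$ is neither constant nor proportional to $f$. Lemma \ref{comp} then gives $0<F'/F<g$ on $[0,1]$. The functions $F(1-\eps\zeta)$ belong to $\mathcal C$ for small $\eps$, so the solution proportional to $F$ is stable. Lemma \ref{max} gives $g\le F'/F$, a contradiction.

Thus the minimum on $\mathcal C$ is $J_\kappa(1)=0$ or $J_\kappa(f)$. By \eqref{gs}, $J_\kappa(f)\le0$, so $f$ is a minimizer in either case. If $\zeta'>0$, then $f(1-\eps\zeta)\in\mathcal C$ for small $\eps>0$. Hence $f$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Problem \eqref{BVP} asks for a non-constant solution of \eqref{EL} with $\kappa\le n$ and $\|f\|=1$. By Lemma \ref{exist}(i) and \eqref{gs}, a nonnegative function at which $J_{\kappa^*}$ vanishes is a multiple of a solution of norm one.

If $m=0$, Lemma \ref{shape} excludes non-constant solutions with $\kappa\le n$. So $\kappa^*=n$ by Lemma \ref{exist}(ii), and (ii) follows.

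Let $m>0$. By Lemma \ref{exist}, $\kappa^*<n$ and there is a non-constant solution $f^*$ of norm one for $\kappa^*$. Let $(\kappa,f)$ be any solution of the problem. Since $J_\kappa(f)=0$ and $f$ is not constant, $\kappa\ge\kappa^*$. Choose a non-constant solution $\tilde f$ for this $\kappa$ which minimizes $J_\kappa$. For $\kappa=\kappa^*$ we take $\tilde f=f^*$. For $\kappa>\kappa^*$ the minimum is negative, and $\tilde f$ is given by Lemma \ref{exist}(i).

The solution $\tilde f$ is stable by minimality, and $f$ is stable by Lemma \ref{stable}. Applying Lemma \ref{max} in both directions gives $\tilde f=cf$, and \eqref{EL} forces $c=1$. Thus $\min J_\kappa=0$, so $\kappa=\kappa^*$ and $f=f^*$. The shape of $f^*$ is given by Lemma \ref{shape}.
\end{proof}

From now on $m>0$, $f=f^*$ and $\kappa=\kappa^*$, the case $m=0$ of Theorem \ref{T2} being contained in Theorem \ref{T1}.

\begin{proof}[Proof of Theorem \ref{T2}\,\emph{(i)}]
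The hypothesis gives $K>1/2$. Put
\[
\tau=\frac1{\lambda K}<n,\qquad d=b-a,\qquad\theta=\frac{n-\tau}{2(\tau+1)}>0 .
\]
Then the hypothesis reads $d^2\le8\theta\tau^2$. With $z$ as in \eqref{Z}, the function $\sigma^\theta z'$ has a positive interior maximum. At that point
\[
\sigma\frac{z''}{z'}=-\theta\sigma',\qquad\sigma^2\frac{z'''}{z'}\le2\theta\sigma+\theta(\theta+1)\sigma'^2 .
\]
Multiply \eqref{Z} by $\sigma/z'$ and use $2\beta=(n+2)\sigma'-d$. This gives
\begin{align*}
(n-\kappa-2\theta)\sigma&\le\theta\Big(\theta-\frac n2\Big)\sigma'^2+\frac{\theta d}2\sigma'-\Big(2\theta\tau\sigma'-\frac d2\Big)\sigma\eta-\tau(\sigma\eta)^2\\
&\le-\frac{\theta\tau}2\sigma'^2+\frac{d^2}{16\tau},
\end{align*}
where we maximized over $\sigma\eta$. Since $\sigma'^2=1-4\sigma$, we obtain
\[
(\tau-\kappa)\sigma\le\frac{d^2-8\theta\tau^2}{16\tau}\le0 .
\]
So $\kappa\ge\tau$, that is, $K^*\le K$.

The condition $1-\lambda/2\ge m$ means $a\ge1/2$. In that case take
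\[
\tau=1+\frac12\Big(\sqrt{a-\tfrac12}+\sqrt{b-\tfrac12}\Big)^2<n .
\]
Then $d^2=4(n-\tau)(\tau-1)\le8\theta\tau^2$, and $\kappa\ge\tau$ is \eqref{new}.
\end{proof}

For the other two parts we compare the parameters $(a,b)$ with $(a+1,b+1)$, and mark the objects attached to the latter by the subscript $+$. Thus $\mu_+=\sigma\mu/\int\sigma\,d\mu$, and $\kappa_+$ and $K_+$ are the corresponding optimal constants. By \eqref{new}, $\kappa_+\ge n/2$.

Let $\Lambda$ be the affine function such that $\Lambda\mu$ has the same mass and mean as $\mu_+$:
\[
\Lambda(x)=1+\frac{m(n+1)}{(n+2)pq}(x-p).
\]
It satisfies
\[
\Lambda\ge\Lambda(0)=\frac{a+1}{(n+2)q}>0,\qquad\Var\Lambda=\frac{4(n+1)}{(n+2)^2}\,\frac{m^2}{1-m^2}=\Sigma .
\]

\begin{lem}\label{step}
For every $r\ge2\kappa/\kappa_+$,
\begin{equation}\label{star}
2K^*-1\le\frac1r\log\int f^r\,d\mu_+ .
\end{equation}
If $j\ge2$ and $\kappa\le(1-1/j)\kappa_+$, then
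\begin{equation}\label{cj}
e^{4K^*-2}\le1+c_j\Sigma,\qquad\text{where}\quad c_2=1,\quad c_j=\frac j2+\frac18\ \text{ for }j>2 .
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be the positive multiple of $f'$ with $\int P^2d\mu_+=1$. Equation \eqref{P} reads $L_+P+\kappa(\ell+1-2K^*)P=0$. Multiply it by $rP/\kappa$ and integrate. The entropy inequality then gives
\begin{align*}
r(2K^*-1)&=\int P^2\log f^r\,d\mu_+-\frac r\kappa\CE_+(P)\\
&\le\log\int f^rd\mu_++\Ent_{\mu_+}(P^2)-\frac r\kappa\CE_+(P).
\end{align*}
Since $\Ent_{\mu_+}(P^2)\le2\CE_+(P)/\kappa_+$, this proves \eqref{star}.

The function $d\mu_+/d\mu-\Lambda$ is a concave quadratic, orthogonal to affine functions in $L^2(\mu)$. It has two zeros in $(0,1)$, and it is positive between them and negative outside. Subtracting from a convex function $\phi$ its affine interpolant at these zeros, we see that
\begin{equation}\label{cx}
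\int\phi\,d\mu_+\le\int\phi\,\Lambda\,d\mu .
\end{equation}
Put $M_j=\int\Lambda^jd\mu$ and $r=2(1-1/j)\in[1,2)$. The function $f^r$ is convex. By \eqref{cx} and H\"older's inequality, $\int f^rd\mu_+\le M_j^{1/j}$. So \eqref{star} gives $e^{4K^*-2}\le M_j^{1/(j-1)}$.

For an integer $i\ge1$, integration by parts and \eqref{cx} give
\[
M_{i+1}-M_i=\Lambda'\int(x-p)\Lambda^i\,d\mu=i\,\Sigma\int\Lambda^{i-1}d\mu_+\le i\,\Sigma M_i .
\]
Write $j=N+\omega$ with $N$ an integer and $0\le\omega<1$. We use $M_1=1$, $M_j\le M_N^{1-\omega}M_{N+1}^\omega$ and the concavity of the logarithm:
\begin{align*}
\log M_j&\le\sum_{i=1}^{N-1}\log(1+i\Sigma)+\omega\log(1+N\Sigma)\\
&\le(j-1)\log\Big(1+\Big(\frac j2+\frac{\omega(1-\omega)}{2(j-1)}\Big)\Sigma\Big).
\end{align*}
This proves \eqref{cj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,\emph{(ii)} and \emph{(iii)}]
Let $U(m)$ be the right-hand side in (ii). If $K^*>K_+$, then $\kappa/\kappa_+<n/(n+2)$, and \eqref{cj} applies with $j=\max\{2,(n+2)/2\}$. For $n\le2$ we have $4(n+1)\le(n+2)^2$. For $n>2$ we have
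\[
c_j\,\frac{4(n+1)}{(n+2)^2}=\frac{(2n+5)(n+1)}{2(n+2)^2}\le1 .
\]
In both cases $c_j\Sigma\le m^2/(1-m^2)$. Therefore $K^*\le\max\{K_+,U(m)\}$ always holds.

We iterate this along the parameters $(a+N,b+N)$. The corresponding values $m_N=mn/(n+2N)$ decrease, and the best constants tend to $1/2$ by \eqref{new}. This proves (ii).

For the upper bound in (iii), we may assume $K^*=1+t$ with $t>0$. Since $\kappa/\kappa_+\le1/K^*$, \eqref{cj} applies with $j=\max\{2,1+1/t\}$. Thus $c_j\le\max\{1,\frac58+\frac1{2t}\}$. From $(e^s-1)^{-1}\ge s^{-1}-\frac12$ we get
\[
\frac{e^{4t+2}-1}{e^{4t}-1}\ge\max\Big\{e^2,\ \frac{e^2+1}2+\frac{e^2-1}{4t}\Big\}\ge3c_j .
\]
Hence $\Sigma\ge3(e^{4t}-1)$, which is the upper bound.

For the lower bound we test with $\Lambda$. Jensen's inequality for the probability measure $\Lambda^2\mu/M_2$ gives $\int\Lambda^2\log\Lambda\,d\mu\ge M_2\log M_2$. So $\Ent(\Lambda^2)\ge(1+\Sigma)\log(1+\Sigma)$, while $\CE(\Lambda)=n\Sigma$. Therefore $4K^*\ge\log(1+\Sigma)$.
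\end{proof}

\section{Two distinguished limits}\label{lim}

The best constant takes a closed form when self-thinking dominates, and when the mean opinion becomes extreme. Let $\Psi=\Gamma'/\Gamma$ be the digamma function.

\begin{thm}\label{T4}
For fixed $m\ne0$,
\begin{equation}\label{lim1}
\lim_{\lambda\to\infty}K^*_{m,\lambda}=\frac1{4m}\log\frac{1+m}{1-m}.
\end{equation}
For fixed $\lambda>0$, as $|m|\to1$,
\begin{equation}\label{lim2}
K^*_{m,\lambda}=\frac14\log\frac{2(\lambda+2)}{\lambda(1-|m|)}-\frac12\Big(\Psi\Big(2+\frac2\lambda\Big)-\Psi(2)\Big)+o(1).
\end{equation}
\end{thm}

\begin{proof}
As $n\to0$, the measure $\mu$ converges weakly to $\pi=q\delta_0+p\delta_1$. By \cite[Theorem A.2]{DS}, the best constant in $\Ent_\pi(h^2)\le c\Var_\pi h$ is $c=\log(q/p)/(q-p)>2$. Affine test functions give $\liminf4K^*\ge c$.

Conversely, $\CE(f)/n=\Ent(f^2)/(4K^*)\le\log\max f$, and $nB(a,b)\to1/(pq)$. So for small $n$, \eqref{CS} gives
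\[
|f(x)-f(x')|^2\le C|x-x'|^{1/2}\log\max f .
\]
Since $f(0)<1$, the extremals are uniformly bounded and equicontinuous. Consider a sequence of them converging uniformly to a monotone function $h$, and recall that $4K^*\le\Ent(f^2)/\Var f$. If $h$ is not constant, this ratio tends to $\Ent_\pi(h^2)/\Var_\pi h\le c$. If $h$ is constant, it tends to $2$. This proves \eqref{lim1}.

Now fix $n$ and let $p\to0$. The test function $x$ gives
\[
4K^*\ge\frac{a+1}q\Big[2\Psi(a+2)-2\Psi(n+2)-\log\frac{p(a+1)}{n+1}\Big],
\]
which is the lower bound in \eqref{lim2}. In particular $\kappa\to0$, so \eqref{star} eventually holds for any fixed $r\in(0,1)$. Locally uniformly on $(0,1)$,
\[
\mu/p\to nx^{-1}(1-x)^{n-1},\qquad\mu_+\to\mu_0:=(n+1)(1-x)^n .
\]
The functions $\sqrt p\,f$ are increasing, convex and bounded in $L^2(\mu_+)$. Any sequence of them has a subsequence converging pointwise on $(0,1)$ to a convex nondecreasing $F\ge0$. By Fatou's lemma,
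\[
n\int_0^1F^2x^{-1}(1-x)^{n-1}dx\le1 .
\]
Thus $F(0+)=0$, and $h=F/x$ is nondecreasing. The density $n(n+1)x(1-x)^{n-1}$ has an increasing ratio to $\mu_0$, so
\[
\int h^2d\mu_0\le n(n+1)\int_0^1h^2x(1-x)^{n-1}dx\le n+1 .
\]
We pass to the limit in \eqref{star} along the subsequence, by uniform integrability, and then let $r\to0$. By Jensen's inequality,
\[
\limsup\Big(2K^*-1+\frac12\log p\Big)\le\int\log(xh)\,d\mu_0\le\Psi(1)-\Psi(n+2)+\frac12\log(n+1).
\]
Since $\Psi(2)=\Psi(1)+1$, this is the upper bound in \eqref{lim2}.
\end{proof}

\begin{rem}
With $|m|=\tanh s$, the bound in Theorem \ref{T2}(ii) exceeds the limit \eqref{lim1} by $\frac12(1+\log\cosh s-s\coth s)$. This quantity increases from $0$ to $\frac12(1-\log2)$. So that bound is within $0.16$ of the best constant which does not depend on $\lambda$.
\end{rem}

\section{Conclusions}\label{concl}

For every $\lambda>0$ and $m\in\CI$, Theorem \ref{T1} identifies the best constant in \eqref{LS} and its cases of equality, and hence the best uniform rate of entropy decay for \eqref{FP}. For $m\neq0$ the answer is given by the unique solution of \eqref{BVP}. We do not obtain an elementary formula for it, beyond the bounds of Theorem \ref{T2} and the limits of Theorem \ref{T4}.

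We expect $K^*_{m,\lambda}$ to be increasing in $\lambda$ for $m\ne0$. This would make the right-hand side of \eqref{lim1} the best constant independent of $\lambda$. We have not proved this monotonicity.

\end{document}
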